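# A short proof of the linear description of covering polyhedra of circular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Nasini, Tolomei and Torres described the integer hull of $\{x\ge 0: Ax\ge b\}$, for a circular matrix $A$, by inequalities attached to circuits of a digraph. For $b=\mathbf 1$ they showed that every nontrivial facet other than the rank facet comes from a circulant minor. We give a short, self-contained proof of both results. The integer points of a nontrivial, non-rank facet have two consecutive sizes. We average the points of each size and read the circuit off the constraints that are tight at the two averages. Making this circuit greedy produces the minor. The proof also extends the theorem on minors to every constant right-hand side.

## 1. The theorem

### Definitions

A $0/1$ matrix $A$ with $m$ rows and columns indexed by $\mathbb Z_n$ is *circular* if the ones in each row are cyclically consecutive and number between $2$ and $n-1$. For $b\in\mathbb Z_+^m$ put
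$$Q=\{x\in\mathbb R^n: Ax\ge b,\ x\ge0\},\qquad Q^*=\operatorname{conv}(Q\cap\mathbb Z^n).$$
Then $Q^*$ is a full-dimensional polyhedron with $Q^*+\mathbb R^n_+=Q^*$. Call a facet of $Q^*$ *nontrivial* if its inequality is not valid for $Q$. The inequalities of $Q$ and of the nontrivial facets together describe $Q^*$.

The *size* of $x$ is $\sigma(x)=x_1+\dots+x_n$. The *rank inequality* is $\sigma(x)\ge\tau$, where the integer $\tau$ is the least size of a point of $Q^*$.

We extend vectors and sets of columns periodically to $\mathbb Z$. A row is then an interval $(u,v]=\{u+1,\dots,v\}$, determined up to translation by multiples of $n$. We say that it *starts at* $u$. A *constraint* is either a row $I$, with its right-hand side $b_I$, or a singleton $I=(j-1,j]$, with $b_I=0$. Writing $x(I)=\sum_{j\in I}x_j$, we see that $Q$ is defined by $x(I)\ge b_I$ for all constraints $I$.

The digraph $D$ has node set $\mathbb Z_n$. Each constraint $(u,v]$ gives a *forward arc* $u\to v$ of length $v-u$ and a *reverse arc* $v\to u$ of length $u-v$. Arcs of rows are *row arcs*, and arcs of singletons are *short arcs*. We lift walks from $\mathbb Z_n$ to $\mathbb Z$ using these lengths.

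A *circuit* is a simple directed cycle. For a circuit $\Gamma$, let $\Gamma^+$ and $\Gamma^-$ be the sets of constraints whose forward and reverse arcs, respectively, it uses. Its total length is $pn$ for an integer $p$, the *winding number*. Put
$$t=\sum_{I\in\Gamma^+}b_I-\sum_{I\in\Gamma^-}b_I .$$
If $p>0$, write $t=\beta p+r$ with integers $\beta$ and $0\le r<p$. The *$\Gamma$-inequality* is
$$\sum_{I\in\Gamma^-}x(I)+r\,\sigma(x)\ \ge\ r(\beta+1)+\sum_{I\in\Gamma^-}b_I .$$

For a circuit without reverse row arcs we also use the following notation.

- $F$ is the set of its rows, and $s=|F|$.
- $W$ is the set of tails of its reverse short arcs.
- $L$ is the set of its nodes that are neither in $W$ nor heads of its forward short arcs. These are the *essential bullets* of [2].

A row of $A$, or its forward arc, is *bad* for such a circuit if the row contains fewer than $p$ elements of $L$.

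*Contracting* a set of columns means deleting them and then keeping one copy of each inclusion-minimal row. The *circulant* $C_s^p$ is the matrix whose rows are the $s$ cyclic intervals of length $p$ in $\mathbb Z_s$.

When $b=\alpha\mathbf 1$, a row that contains another row is redundant. In that case we assume, as in [2], that there are no such rows. Restoring them would not affect any conclusion below.

### Statement

**Theorem.** *Let $A$ be circular and $b\in\mathbb Z^m_+$. Every $\Gamma$-inequality is valid for $Q^*$. For every nontrivial facet $\Phi$ of $Q^*$ there is a circuit $\Gamma$ with the following properties.*

**(a)** *The $\Gamma$-inequality defines $\Phi$, and $0<r<p$. That is, $p\ge2$ and $p\nmid t$.*

**(b)** *If $b=\alpha\mathbf 1$ for a positive integer $\alpha$, then $\Gamma$ has no reverse row arc. Hence $t=\alpha s$, and the $\Gamma$-inequality is*
$$r\sum_{j\notin W}x_j+(r+1)\sum_{j\in W}x_j\ \ge\ r\left\lceil\frac{\alpha s}{p}\right\rceil. \tag{1}$$

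**(c)** *If, in addition, $\Phi$ is not defined by the rank inequality, then:*

- *no row is bad for $\Gamma$, and $\gcd(s,p)=1$;*
- *contracting the columns outside $L$ gives $C_s^p$, with $F$ as its set of rows;*
- *every column lies in at most $p+1$ rows of $F$, with equality exactly on the nonempty set $W$;*
- *if $A$ is itself a circulant, then $\Gamma$ has no forward short arc.*

For $\alpha=1$, part (c) says that (1) is the *minor related row family inequality* of $F$, as defined in [2]. So the set covering polyhedron of a circular matrix is described by $Ax\ge\mathbf 1$, $x\ge0$, the rank inequality, and the row family inequalities of circulant minors $C_s^p$ with $\gcd(s,p)=1$. The applications in [2] to domination in circular interval graphs take $A$ to be the closed neighbourhood matrix.

### Previous work and what is new

Bartholdi, Orlin and Ratliff [1] used partial sums to reduce optimization over the points of $Q$ of a fixed integer size to a network problem. Building on this, Eisenbrand, Oriolo, Stauffer and Ventura [4] described the analogous packing polytopes by circuits. Stauffer [8] related the facets in the stable set case to webs. Gijswijt [5] proved that integer hulls of circular systems have the integer decomposition property.

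The covering theorem is due to Bianchi, Nasini, Tolomei and Torres [2]:

- Part (a) is their Theorem 4.8, and validity is their Theorem 4.5.
- Part (b) is their Theorems 5.3 and 6.2.
- Part (c) for $\alpha=1$ is their final result, Theorem 7.16. The last item of (c) is their Theorem 6.4.

The description by minors had been conjectured for circulants by Torres [9]. The sequel [3] builds on [2] to characterize all circulant minors of circular matrices. I know of no proof of the theorem other than the one in [2].

The contribution here is a simpler proof. It uses no total unimodularity, no arc costs or negative cycles, and no classification or elimination of bad arcs. Its only outside ingredients are textbook facts [7]: the integer hull of a rational polyhedron is a polyhedron, and a facet of a full-dimensional polyhedron determines its inequality up to a positive factor. The statement about minors for $\alpha\ge2$ is not in [2] and, to my knowledge, is new.

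## 2. Preliminaries

For $x\in\mathbb R^n$ define $X:\mathbb Z\to\mathbb R$ by $X(0)=0$ and $X(j)-X(j-1)=x_j$. Then
$$x(u,v]=X(v)-X(u),\qquad X(j+n)=X(j)+\sigma(x).$$

For a circuit $\Gamma$, let $S^\pm(x)=\sum_{I\in\Gamma^\pm}(x(I)-b_I)$. These total slacks are nonnegative on $Q$. The increments of $X$ along a lift of $\Gamma$ add up to $p\,\sigma(x)$, so
$$S^+(x)-S^-(x)=p\,\sigma(x)-t. \tag{2}$$
If $p>0$, the left side minus the right side of the $\Gamma$-inequality therefore has two expressions:
$$S^-(x)+r\bigl(\sigma(x)-\beta-1\bigr)\;=\;S^+(x)+(p-r)\bigl(\beta-\sigma(x)\bigr). \tag{3}$$
On $Q$, the first is nonnegative when $\sigma(x)\ge\beta+1$, and the second when $\sigma(x)\le\beta$. Every integer point satisfies one of these conditions, so **the $\Gamma$-inequality is valid for $Q^*$**. This is the split argument of [2, 4].

The first lemma goes back to [1]. We prove it by the standard device of rounding with a random shift.

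**Lemma 1.** *Every $x\in Q$ of integer size lies in $Q^*$.*

*Proof.* For $\theta\in[0,1)$ put $x^\theta_j=\lfloor X(j)+\theta\rfloor-\lfloor X(j-1)+\theta\rfloor$. This is $n$-periodic because $\sigma(x)$ is an integer. For every constraint $I=(u,v]$,
$$x^\theta(I)=\lfloor X(v)+\theta\rfloor-\lfloor X(u)+\theta\rfloor\ge\lfloor x(I)\rfloor\ge b_I .$$
So the finitely many vectors $x^\theta$ are integer points of $Q$. Since $\int_0^1\lfloor a+\theta\rfloor\,d\theta=a$ for every real $a$, their mean over $\theta$ is $x$. ∎

The second lemma is a form of topological sorting.

**Lemma 2.** *For every spanning subdigraph $H$ of $D$ there is $w\in\mathbb R^n$ with $\sigma(w)=0$ such that $w(I)\ge0$ if the forward arc of $I$ is in $H$, and $w(I)\le0$ if the reverse arc of $I$ is in $H$. The inequality is strict whenever that arc lies on no circuit of $H$.*

*Proof.* Let $\pi(v)$ be the number of nodes, including $v$, from which $v$ can be reached in $H$. Then $\pi$ does not decrease along an arc of $H$, and it increases if the arc lies on no circuit of $H$. Put $w_j=\pi(j)-\pi(j-1)$, so that $w(u,v]=\pi(v)-\pi(u)$. ∎

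## 3. Proof of (a)

Let $c^Tx\ge\gamma$ define the nontrivial facet $\Phi$. Fix $x^0\in Q$ with $c^Tx^0<\gamma$.

### The rank facet

Suppose that $c$ is a multiple of $\mathbf 1$, so that $\Phi$ is defined by $\sigma(x)\ge\tau$. Let $z$ be a point of $Q$ of least size. Then $\sigma(z)\le\sigma(x^0)<\tau$. Raising a coordinate of $z$ and applying Lemma 1 gives $\tau\le\lceil\sigma(z)\rceil$. Hence $\tau-1<\sigma(z)<\tau$.

The forward arcs of the constraints tight at $z$ contain a circuit $\Gamma$. Otherwise Lemma 2 would give, for small $\varepsilon>0$, an interior point $z+\varepsilon w$ of $Q$ of least size, which is impossible.

This circuit has $p>0$, and (2) gives $t/p=\sigma(z)$. Thus $0<r<p$ and $\beta+1=\tau$, and the $\Gamma$-inequality is $r\sigma(x)\ge r\tau$. Since $\Gamma$ has no reverse arcs, this proves both (a) and (b) for the rank facet.

**From now on, $c$ is not a multiple of $\mathbf 1$.**

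### Two points that determine the facet

Call the integer points of $\Phi$ its *roots*. Their convex hull is $\Phi$. By Lemma 1, there is an integer $h$ with $h<\sigma(x^0)<h+1$.

Every root has size $h$ or $h+1$. Otherwise the open segment from that root to $x^0$ would contain a point of $Q$ of integer size with $c^Tx<\gamma$, contrary to Lemma 1. In particular there are finitely many roots. Both sizes occur, since $c$ is not a multiple of $\mathbf 1$. Let
$$z=\text{the average of the roots of size }h,\qquad y=\text{the average of the roots of size }h+1 .$$
A valid inequality that is tight at $y$ and $z$ is tight at every root. Therefore:

> **(∗)** A valid inequality for $Q^*$ that has a nonzero coefficient and is tight at both $y$ and $z$ is a positive multiple of $c^Tx\ge\gamma$. In particular, since $\Phi$ is nontrivial, no constraint is tight at both $y$ and $z$.

Let $H$ consist of **the forward arcs of the constraints tight at $z$ and the reverse arcs of the constraints tight at $y$**. Call a circuit *tight* if it lies in $H$ and contains a reverse arc. The next two lemmas prove (a).

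**Lemma 3.** *A tight circuit exists.*

*Proof.* Suppose not, and take $w$ from Lemma 2. Then $w(I)\ge0$ for every constraint tight at $z$, and $w(I)<0$ for every constraint tight at $y$. For small $\varepsilon>0$, it follows that $z'=z+\varepsilon w$ lies in $Q$ and $y'=y-\varepsilon w$ lies in the interior of $Q$. Both have integer size.

Lemma 1 gives $c^Tz'\ge\gamma$. Since $c^Ty'+c^Tz'=2\gamma$, we get $c^Ty'\le\gamma$. Choose $i,j$ with $c_i<c_j$, and move a small amount from coordinate $j$ of $y'$ to coordinate $i$. The result is a point of $Q$ of integer size with $c^Tx<\gamma$, contrary to Lemma 1. ∎

**Lemma 4.** *Every tight circuit $\Gamma$ has $0<r<p$, and its inequality defines $\Phi$.*

*Proof.* We have $S^+(z)=S^-(y)=0$. So (2) gives
$$t-ph=S^-(z),\qquad p(h+1)-t=S^+(y).$$
Since $\Gamma$ has a reverse arc, (∗) gives $S^-(z)>0$. Adding the two equations shows that $p>0$. Hence $\Gamma$ also has a forward arc, and (∗) gives $S^+(y)>0$.

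Thus $ph<t<p(h+1)$, which means that $\beta=h$ and $0<r<p$. The $\Gamma$-inequality has positive coefficients, and by (3) it is tight at $y$ and at $z$. By (∗) it defines $\Phi$. ∎

## 4. Proof of (b)

From now on $b=\alpha\mathbf 1$. Since no row contains another, any two rows $(u,v]$ and $(u',v']$, viewed in $\mathbb Z$, satisfy
$$u\le u'\iff v\le v'. \tag{4}$$
By (∗), $H$ never contains both arcs of a constraint. Hence
$$\text{consecutive short arcs of a walk in $H$ have the same direction.} \tag{5}$$

Part (b) follows from the next lemma.

**Lemma 5.** *A tight circuit has a forward row arc and no reverse row arc.*

*Proof.* Its length is $pn\ge2n$, and short arcs contribute at most $n$. So it has a forward row arc.

Suppose it also has a reverse row arc. Then its lift contains a forward row arc $u\to v$, followed by zero or more short arcs leading from $v$ to $v'$, followed by a reverse row arc $v'\to u'$. The row $(u,v]$ is tight at $z$, and the row $(u',v']$ is tight at $y$.

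If $v\le v'$, the short arcs are forward, so $z(u,v']=\alpha$. By (4), the interval $(u,v']$ contains the row $(u',v']$, which is therefore also tight at $z$.

If $v>v'$, the short arcs are reverse, so $y(u',v]=\alpha$. By (4), the interval $(u',v]$ contains the row $(u,v]$, which is therefore also tight at $y$.

Both cases contradict (∗). ∎

## 5. Proof of (c)

Call a walk *greedy* if it never uses a forward short arc $j\to j+1$ when some row starts at $j$.

**Lemma 6.** *A greedy tight circuit exists.*

*Proof.* Take a tight circuit and one of its maximal paths of forward arcs. Lift this path to $\mathbb Z$. Among the finitely many forward paths in the lift of $H$ with the same two ends, let $P$ have the lexicographically largest sequence of nodes. The next arc of the circuit is a reverse short arc, so by (5) the last arc of $P$ is a row arc.

We claim that $P$ is greedy. Suppose it uses $j\to j+1$ although $(j,j']$ is a row. Let $u\to v$ be the next row arc of $P$. Then $z(j,v]=\alpha$, and $j'\le v$ by (4). Since $z(j,j']\ge\alpha$, we get
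$$z(j,j']=\alpha,\qquad z(j',v]=0 .$$
So $H$ contains the row arc $j\to j'$ and the forward short arcs from $j'$ to $v$. Rerouting $P$ along them makes it lexicographically larger, because $j'\ge j+2$. This proves the claim.

Replace every maximal forward path of the circuit in this way. We obtain a greedy closed walk in $H$ that contains a reverse arc. Decompose it into circuits and take one that contains a reverse arc. ∎

Let $\Gamma$ be a greedy tight circuit. By Lemmas 4 and 5 it satisfies (a) and (b), and $W\neq\emptyset$. We verify the rest of (c).

**The circuit acts on $L$ as a rotation.** By (5), $\Gamma$ splits into $s$ consecutive *legs*. Each leg consists of zero or more forward short arcs, then one row arc, then zero or more reverse short arcs. The starting nodes of the legs are exactly the elements of $L$. List their lifts in increasing order as $(\ell_i)_{i\in\mathbb Z}$, so that $\ell_{i+s}=\ell_i+n$.

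Let $g(\ell)$ be the end of the leg that starts at $\ell$. Since $\Gamma$ is greedy and $L\cap W=\emptyset$, this leg obeys the following rule:

> It uses the row $(u,v]$ with the least $u\ge\ell$, and $g(\ell)$ is the largest integer that is at most $v$ and is not in $W$.

By this rule and (4), $g$ is nondecreasing. It also commutes with translation by $n$ and permutes $L$ in a single cycle modulo $n$. So $g$ is an increasing bijection of $\{\ell_i:i\in\mathbb Z\}$, and there is an integer $q$ with $g(\ell_i)=\ell_{i+q}$ for all $i$.

Going once around $\Gamma$ gives $\ell_{sq}=g^s(\ell_0)=\ell_0+pn=\ell_{sp}$. Therefore
$$g(\ell_i)=\ell_{i+p}\quad\text{for all }i .$$
Since $i\mapsto i+p$ is a single cycle on $\mathbb Z_s$, we have $\gcd(s,p)=1$.

**No row is bad.** Given any row $(u,v]$, choose $i$ with $\ell_i\le u<\ell_{i+1}$. The row used by the leg from $\ell_i$ starts no later than $u$. By (4) it ends no later than $v$. Hence $\ell_{i+p}=g(\ell_i)\le v$, and $(u,v]$ contains
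$$L_i=\{\ell_{i+1},\dots,\ell_{i+p}\}.$$
A row has fewer than $n$ elements, so these $p$ points are distinct modulo $n$. Thus the row is not bad, and $p\le s$. In fact $p<s$, because $p\ge2$ and $\gcd(s,p)=1$.

**The minor.** The row used by the leg from $\ell_i$ is contained in $(\ell_i,\ell_{i+p}]\cup W$. So its intersection with $L$ is contained in $L_i$, and equals $L_i$ because the row is not bad. Thus the rows of $F$ restrict on $L$ to the $s$ rows of $C_s^p$, and every other row of $A$ contains one of these restrictions. Contracting the columns outside $L$ therefore gives $C_s^p$, with row set $F$.

**Column counts.** Compare the coefficients of $x_j$ in (2). If $j\in W$, the singleton $\{j\}$ is in $\Gamma^-$ and, by (∗), not in $\Gamma^+$. So $j$ lies in exactly $p+1$ rows of $F$. If $j\notin W$, no member of $\Gamma^-$ contains $j$, so $j$ lies in at most $p$ rows of $F$.

**Circulants.** If $A$ is a circulant, a row starts at every node, so a greedy circuit has no forward short arc.

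This completes the proof of the theorem. ∎

## 6. Comparison with the original proof

For (a), the proof in [2] assigns costs to the arcs, depending on a point to be separated. It decomposes that point using node potentials when there is no negative circuit. Otherwise it identifies the cost of a negative circuit with the violation of its inequality. Lemmas 3 and 4 replace these computations by reachability in the unweighted digraph $H$. The costs in [2] also give a separation algorithm, which the present argument does not aim to provide.

For (b), Lemma 5 examines the same pair of row arcs as Lemma 5.2 of [2]. There the circuit is repeatedly rerouted and its costs are compared. Here the configuration cannot occur.

The largest saving is in (c). Section 7 of [2] partitions a circuit into three kinds of blocks and classifies its bad arcs. For a bad arc ending on the circuit, it constructs two new circuits and treats the cases $r=1$, $r=p-1$ and $2\le r\le p-2$ separately. A further iterative argument handles bad arcs ending off the circuit, and an induction on the number of bad arcs finishes the proof. Here Lemma 4 shows in advance that every tight circuit defines the same facet. We can therefore reroute without tracking $s$, $p$ or $r$, and one greedy choice excludes all bad arcs.

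The ingredients of the last step are classical. Greedy successor maps are a standard tool for circular-arc graphs (see, for example, [6]). The identity $g(\ell_i)=\ell_{i+p}$ is Poincaré's observation that a periodic orbit of a monotone circle map is ordered like an orbit of a rotation. It corresponds to Lemma 7.2 of [2].
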